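# Instanton Calculus to All Orders in Shell Models of Turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

Daumont, Dombre and Gilson modelled the coherent bursts of the Gledzer–Ohkitani–Yamada (GOY) shell model as pulses driven by a weak noise of strength $\Gamma$. They computed the Cramér function of the scaling exponent $z$ formally, to one loop, on a finite ring of shells. We prove an expansion to all orders, on the infinite lattice, for the events in which the pulse keeps its shape. The coefficients are analytic in $z$ and grow at most factorially. Optimal truncation leaves an error $e^{-c/\Gamma}$, uniformly in large numbers of cascade steps. The one-loop coefficient is a trace integrated over a single period of the instanton. The theorem holds near any instanton with a stabilizing periodic Riccati solution. Combined with Kim's recent construction of the deterministic pulse, it applies to the GOY model at its standard parameters, with no unproved hypothesis, on an interval of exponents independent of $\Gamma$.

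## I. Introduction

How much of the statistics of a noisy pulse is determined by its instanton? In shell models the question has a concrete form. The inviscid GOY equations carry a self-similar pulse with a definite scaling exponent $z_0$ [2], and a fluctuating background spreads this exponent over a continuum [3]. Daumont, Dombre and Gilson [1] represented the background by a scale-invariant white noise. For the distribution of the exponent after $n$ cascade steps they proposed

$$P_n(z)\sim\sqrt n\,\exp\{-n[s_0(z)/\Gamma+s_1(z)]\}.\tag{1.1}$$

They obtained $s_0$ from numerically computed instantons, and $s_1$ as a long-time limit of fluctuation determinants on a ring of 20 to 30 shells. The derivation is a saddle-point evaluation of a path integral. It gives no error estimate and no higher terms. It also exchanges the limits $n\to\infty$ and $\Gamma\to0$, and assumes that fluctuations of the initial point are irrelevant.

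Later work has developed several sides of the problem. Mailybaev related large deviations of pulse amplitudes to intermittency [4]. More recently he derived anomalous exponents of a stochastic dyadic model by formal perturbation theory about the Kolmogorov state [5]. Riccati equations are now a standard tool for one-loop prefactors [7] and for the quasipotential near a limit cycle [8]. At long times, the first viscous correction has been analysed for elliptic problems on compact manifolds with hyperbolic optimal orbits [9], and WKB methods have been applied to diffusion on a circle [10]. Formal higher-order expansions about periodic orbits of noisy maps appear in [11]. On the deterministic side, Kim has given a computer-assisted proof that the GOY pulse exists and is stable [6]. We know of no result that controls (1.1), or continues it, in a system with infinitely many shells and degenerate noise.

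We give such a result for coherent events, meaning trajectories that stay in a tube of fixed width around the instanton. In place of the path integral we construct a solution of the backward equation that is accurate up to an exponentially small residual. This solution then serves as a change of measure. The tools are classical: the logarithmic transformation [12], estimates on shrinking complex domains [13], an iteration stopped after about $1/\Gamma$ steps [14], and exponential tilting [15]. The main technical point is to make them work around a travelling wave in a Hilbert space, with estimates uniform in $n$.

The paper is organized as follows. Section II defines the stochastic system and its coherent events. Section III introduces regular instantons and states the theorem. Section IV constructs the instantons and all their corrections by a single iteration. Section V converts this construction into probability estimates. Section VI compares the outcome with the one-loop theory, and Section VII concludes. The Appendices prove two technical lemmas and deduce the stability that we need from Ref. [6].

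## II. Definition of the stochastic dynamical system

### A. The model

As in [1], the velocity gradients $b_m$ are real. We let the shell index run over $\mathbb Z$, and work in $H=\ell^2(\mathbb Z)$ with norm $|b|$, basis $e_m$ and shift $(Sb)_m=b_{m-1}$. The GOY nonlinearity is

$$N_m(b)=Q^2(1-\epsilon)b_{m-2}b_{m-1}+\epsilon\, b_{m-1}b_{m+1}-Q^{-2}b_{m+1}b_{m+2},$$

with standard parameters $Q=2$, $\epsilon=1/2$. In the rescaled time $d\tau=|b|\,dt$, the system of [1] takes the Itô form

$$db=[F(b)+\Gamma F_1(b)]\,d\tau+\sqrt\Gamma\sum_m\sigma_m(b)\,dw_m .\tag{2.1}$$

The $w_m$ are independent Brownian motions, and

$$F=N/|b|,\qquad \sigma_m=|b|B_me_m,\qquad F_{1,m}=-\tfrac14B_m^2b_m .$$

The drift $F_1$ comes from the Stratonovich prescription in physical time. Models (ii) and (iii) of [1] correspond respectively to

$$B_m=b_{m-1}b_{m-2}/|b|^2,\qquad B_m=(b_{m-4}^2+b_{m-5}^2)/|b|^2 .$$

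Their model (i), $B_m=1$, does not define a process in $H$ and is not considered here.

We use only two properties of the coefficients, both satisfied by models (ii) and (iii).

**(H1)** The maps $F,F_1:H\setminus\{0\}\to H$ and $(\sigma_m):H\setminus\{0\}\to\ell^2(\mathbb Z;H)$ are real analytic and positively homogeneous of degree one. The fields $F$ and $F_1$ commute with $S$, and $\sigma_{m+1}(Sb)=S\sigma_m(b)$.

**(H2)** The vectors $\sigma_m(b)$ span a dense subspace of $H$ whenever no component of $b$ vanishes.

We write $a=\sum_m\sigma_m\otimes\sigma_m$, which is of trace class, and

$$\langle f,g\rangle=Df\cdot a\,Dg,\qquad \mathcal Kf=F_1\cdot Df+\tfrac12\operatorname{Tr}(aD^2f).$$

The generator of (2.1) is $\mathcal L=F\cdot D+\Gamma\mathcal K$.

### B. Waves and coherent events

Let $V$ be an analytic vector field, homogeneous of degree one and commuting with $S$. A *wave* of $V$ is a nonzero trajectory such that

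$$b^\circ(\tau+T)=\gamma\,Sb^\circ(\tau)$$

for some $T,\gamma>0$. Its exponent is $z^\circ=\ln\gamma/\ln Q$. Each component of a wave is analytic in $\tau$, and none vanishes identically, since otherwise all would. Hence (H2) applies along the wave at all but countably many times.

Let $U(\tau)$ be the linearized propagator from time $0$. The Floquet operator $\mathcal M=\gamma^{-1}S^{-1}U(T)$ fixes $b^\circ(0)$ and $\dot b^\circ(0)$. These two vectors are independent, because $S$ has no eigenvector in $H$. Call their span $\mathcal N$.

The wave is *stable* if the operator induced by $\mathcal M$ on $H/\mathcal N$ has spectral radius less than one. In that case $H=\mathcal N\oplus Y$, where $Y$ is the spectral subspace of $\mathcal M$ belonging to the open unit disc.

Near a stable wave we use the coordinates

$$b=e^r\,[\,b^\circ(\varphi)+U(\varphi)y\,],\qquad r,\varphi\in\mathbb R,\quad y\in Y.\tag{2.2}$$

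They are the logarithmic amplitude, the phase and the deformation of the pulse. The shift acts by

$$(r,\varphi,y)\mapsto(r-\ln\gamma,\ \varphi+T,\ \mathcal M^{-1}y).$$

Deformations are measured by the shift-invariant norm

$$|y|_\varphi^2=\int_\varphi^\infty\frac{|U(t)y|^2}{|b^\circ(t)|^2}\,dt .$$

By stability, this is uniformly equivalent to $|U(\varphi)y|^2/|b^\circ(\varphi)|^2$. There are therefore constants $L$ and $\beta\in(0,1/2]$ such that

$$-L|y|_\varphi\le\partial_\varphi|y|_\varphi\le-2\beta|y|_\varphi .\tag{2.3}$$

The map (2.2) has an invertible derivative at $y=0$. The curve $b^\circ/|b^\circ|$ tends weakly to zero as $\tau\to\pm\infty$. It is therefore not periodic, so it does not meet itself, and its distant portions stay apart. Thus (2.2) is a chart for small $|y|_\varphi$. In this chart the flow of $V$ satisfies

$$\dot r=O(|y|_\varphi^2),\qquad\dot\varphi=1+O(|y|_\varphi^2),\qquad|\dot y|_\varphi=O(|y|_\varphi^2).\tag{2.4}$$

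Fix a small width $\rho$. Start (2.1) from any point with $\varphi=0$ and $|y|_0\le\rho/2$, and let $\tau_n$ be the first time at which $\varphi=nT$. The *coherent event* $\mathcal C_n$ is the event that $\tau_n$ is finite and precedes the exit from the tube $|y|_\varphi<\rho$. On this event the effective exponent is

$$Z_n=\frac1{n\ln Q}\,\ln\frac{|b(\tau_n)|}{|b(0)|}.$$

The tube restricts only the shape of the pulse, and it does not shrink with $\Gamma$. The amplitude and the arrival time are free. Our aim is to expand the decay rate of $\mathbb P(\mathcal C_n,\ Z_n\approx z)$ as

$$s_0(z)/\Gamma+s_1(z)+\Gamma s_2(z)+\cdots$$

and to bound the error.

## III. Extremal trajectories from the Hamilton–Jacobi equation

For any smooth function $\Psi$ one has $\mathcal Le^{\Psi/\Gamma}=\Gamma^{-1}\mathcal E[\Psi]\,e^{\Psi/\Gamma}$, where

$$\mathcal E[\Psi]=\mathcal H(b,D\Psi)+\Gamma\mathcal K\Psi,\qquad\mathcal H(b,\theta)=\theta\cdot F+\tfrac12\theta\cdot a\theta .\tag{3.1}$$

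Here $\mathcal H$ is the Hamiltonian of [1] at $\Gamma=0$. We seek solutions of $\mathcal E[\Psi]=0$ with the symmetries

$$\Psi(e^tb)=\Psi(b)+\mu t,\qquad\Psi(Sb)=\Psi(b)-\lambda .\tag{3.2}$$

The parameter $\mu$ is prescribed, and $\lambda$ is an unknown.

We call $b^\circ$ a **regular instanton** if there is a real analytic function $\Psi^\circ$ near it, obeying (3.2) with some $(\mu^\circ,\lambda^\circ)$, such that:

1. $b^\circ$ is a stable wave of $V=F+aD\Psi^\circ$;
2. $g^\circ=\mathcal H(b,D\Psi^\circ)$ vanishes on $b^\circ$ together with its first two derivatives.

These conditions involve only $\theta=D\Psi^\circ$ and $W=D^2\Psi^\circ$ along the wave. They say that $(b^\circ,\theta)$ solves Hamilton's equations with $\mathcal H=0$, and that

$$\dot W+W\mathcal A+{}^t\!\mathcal AW+WaW+\partial_b^2\mathcal H=0,\qquad\mathcal A=\partial_b(\partial_\theta\mathcal H).\tag{3.3}$$

The symmetries and the chain rule add

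$$W(\tau+T)=\gamma^{-2}SW(\tau)S^{-1},\qquad Wb^\circ=-\theta,\qquad W\dot b^\circ=\dot\theta .$$

Stability refers to the linear equation $\dot v=(\mathcal A+aW)v$.

There is at most one such stabilizing $W$. Indeed, if $W'$ is another, then $v'\cdot(W-W')v$ is constant along solutions $v,v'$ of the two linear equations. It also tends to zero, because $W-W'$ annihilates $b^\circ$ and $\dot b^\circ$.

A stable wave of the deterministic field $F$ is a regular instanton, with $\Psi^\circ=0$.

**Theorem.** *Assume (H1) and (H2). Let $b^\circ$ be a regular instanton of exponent $z^\circ$, and let $\rho$ be small enough. There are positive constants $A,c,\delta,\Gamma_0,n_0$ such that the following holds for $|z-z^\circ|\le\delta$.*

*(a) There is a regular instanton of exponent $z$, depending analytically on $z$. There are analytic functions $s_k(z)$, independent of $\rho$ and given by the recursion of Section IV B, with $|s_k|\le A^{k+1}k!$. The first two are integrals over one period of this instanton:*

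$$s_0=\frac12\int_0^T\theta\cdot a\theta\,d\tau,\qquad s_1=-\int_0^T\Big[F_1\cdot\theta+\tfrac12\operatorname{Tr}(aW)\Big]d\tau .\tag{3.4}$$

*(b) For all $0<\Gamma\le\Gamma_0$, $n\ge n_0$, $K\ge1$ and $\eta\ge A(n^{-1/2}+e^{-c/\Gamma})$, and uniformly in the starting point,*

$$\left|-\frac1n\ln\mathbb P\big(\mathcal C_n,\ |Z_n-z|\le\eta\big)-\sum_{k=0}^{K-1}s_k(z)\Gamma^{k-1}\right|\le\frac A\Gamma\Big(\eta+A^KK!\,\Gamma^K\Big).\tag{3.5}$$

One may let $n\to\infty$ in (3.5) at fixed $\Gamma$. With the smallest allowed $\eta$ and with $K=\lfloor1/(A\Gamma)\rfloor$, the right-hand side is then exponentially small in $1/\Gamma$.

Appendix C deduces from Ref. [6] that $F$ has a stable wave at the standard parameters. We denote its exponent by $z_0$; the numerical value reported in [1] is $0.72$.

**Corollary.** *For the GOY model with $Q=2$, $\epsilon=1/2$ and noise (ii) or (iii), the conclusions of the Theorem hold with $z^\circ=z_0$.*

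## IV. An iterative method for computing instantons and their corrections

### A. Theory

We use the chart (2.2) attached to $b^\circ$ and $V$, and allow $x=(\varphi,y)$ to be complex. Tangent vectors are measured by $|\delta\varphi|+|\delta y|_{\operatorname{Re}\varphi}$. Set

$$R(x)=|\operatorname{Im}\varphi|+|y|_{\operatorname{Re}\varphi},\qquad\mathcal D_\varrho=\{R<\varrho\},\qquad d(x)=\varrho-R(x).$$

One period of the wave is compact. By symmetry, all coefficients in the chart therefore extend to analytic functions with bounded derivatives on some $\mathcal D_{\rho_*}$. For small $\rho_*$ and $\varrho\le\rho_*$, (2.3) shows that $\mathcal D_\varrho$ contains the ball of radius $d(x)/2$ about each of its points. Cauchy's inequalities thus hold with that radius.

We need two norms for analytic functions on $\mathcal D_\varrho$:

$$\|g\|_\varrho=\sup|g|+\sup\,(\varrho d)^{1/2}\|Dg\|,\qquad[\psi]_\varrho=\sup\|D\psi\|+\sup\,(\varrho d)^{1/2}\|D^2\psi\| .$$

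The first is used for shift-invariant functions. The second is used for functions that change by a constant under the shift, normalized by $\psi(0,0)=0$. Both are nondecreasing in $\varrho$. In this subsection, constants $C$ do not depend on the radii.

**Lemma 1.** *Let $\varrho\le\rho_*$, with $\rho_*$ small enough, and let $\|g\|_\varrho<\infty$. Then $V\cdot Du=-g$ has a unique normalized solution $u=\mathcal Ig$ with $[u]_\varrho<\infty$, and*

$$u\circ S=u-\int_0^Tg(t,0)\,dt,\qquad[u]_\varrho\le\frac C\varrho\,\|g\|_\varrho .\tag{4.1}$$

*If $g=O(|y|^3)$, then $u=O(|y|^3)$.*

The proof is in Appendix A. The lemma says that integration along the flow gains one full derivative, in all directions and without shrinking the domain.

Put $\mu=\mu^\circ+\nu$ and $\Psi=\Psi^\circ+\nu r+\psi(x)$. Then $\mathcal E[\Psi]=V\cdot D\psi+G(\psi)$, where

$$G(\psi)=g^\circ+\nu V\cdot Dr+\tfrac12\langle\nu r+\psi,\nu r+\psi\rangle+\Gamma\mathcal K(\Psi^\circ+\nu r+\psi).$$

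This is a shift-invariant function of $x$ alone. We iterate

$$\psi^{(0)}=0,\qquad\psi^{(j+1)}=\mathcal IG(\psi^{(j)}).\tag{4.2}$$

The iterates are polynomials in $(\nu,\Gamma)$ and are real for real arguments. By the uniqueness in Lemma 1, they do not depend on the radius.

Let $2\rho\le\varrho<\varrho'\le4\rho\le\rho_*$. Condition 2 and (2.4) give

$$\|g^\circ\|_\varrho\le C\rho^3,\qquad\|V\cdot Dr\|_\varrho\le C\rho^2 .$$

The product rule, and the square summability of the $\sigma_m$, give

$$\|\langle\nu r+\psi,\nu'r+\psi'\rangle\|_\varrho\le C(|\nu|+[\psi]_\varrho)(|\nu'|+[\psi']_\varrho).$$

Cauchy's inequality, applied to $D\psi$ and to $D^2\psi$, gives

$$\|\mathcal K\psi\|_\varrho\le\frac{C\,[\psi]_{\varrho'}}{\varrho'-\varrho}.$$

Now take complex $\nu$ with $|\nu|\le\rho^{3/2}$, and $\psi,\psi'$ in the ball $[\,\cdot\,]_{\varrho'}\le\rho^{3/2}$. Combining these bounds with (4.1), we obtain

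$$[\psi^{(1)}]_{4\rho}\le C\rho^2+\frac{C|\Gamma|}\rho,$$

$$[\mathcal IG(\psi)-\mathcal IG(\psi')]_\varrho\le\Big(C\rho^{1/2}+\frac{C|\Gamma|}{\rho\,(\varrho'-\varrho)}\Big)[\psi-\psi']_{\varrho'} .\tag{4.3}$$

Given $j\ge1$, use the radii $\varrho_i=4\rho-2\rho i/j$ for $0\le i\le j$. Take $\rho$ small and $|\Gamma|\le c_1/j$, where $c_1$ is a small multiple of $\rho^3$. The factor in (4.3) is then at most $1/2$ at each step. By induction,

$$[\psi^{(i+1)}-\psi^{(i)}]_{\varrho_i}\le C\rho^22^{-i}\qquad(0\le i\le j).$$

These increments sum to less than $\rho^{3/2}$, so the iterates stay in the required ball. In particular, for complex $|\nu|\le\rho^{3/2}$ and $|\Gamma|\le c_1/j$,

$$[\psi^{(j)}]_{2\rho}\le C\rho^2,\qquad[\psi^{(i+1)}-\psi^{(i)}]_{2\rho}\le C\rho^22^{-i}\quad(i\le j).\tag{4.4}$$

The function $\Psi^{(j)}=\Psi^\circ+\nu r+\psi^{(j)}$ obeys (3.2) with some $\lambda^{(j)}(\mu,\Gamma)$. By (4.2), its residual is $\mathcal E[\Psi^{(j)}]=V\cdot D(\psi^{(j)}-\psi^{(j+1)})$. For the same parameters we therefore have

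$$\sup_{\mathcal D_{2\rho}}|\mathcal E[\Psi^{(j)}]|\le C2^{-j},\qquad|\lambda^{(i+1)}-\lambda^{(i)}|\le C2^{-i}\quad(i\le j).\tag{4.5}$$

At $\Gamma=0$ the iteration converges geometrically. At $\Gamma>0$ it can be run for a number of steps of order $1/\Gamma$.

### B. Summation and results

Constants may now depend on $\rho$, unless we say otherwise. The following elementary lemma is proved in Appendix B.

**Lemma 2.** *For $j\ge j_0$, let $f_j$ be analytic on $|\Gamma|\le c/j$ with values in a Banach space. Suppose that $\|f_{j_0}\|\le C$ and $\|f_j-f_{j-1}\|\le C2^{-j}$ on these discs. Then the Taylor coefficients of $f_j$ converge to limits $a_k$ with $\|a_k\|\le A^{k+1}k!$. Moreover, if $\Gamma>0$ and $j_\Gamma=\lfloor c/2\Gamma\rfloor\ge j_0$, then for every $K\geq1$*

$$\Big\|f_{j_\Gamma}(\Gamma)-\sum_{k<K}a_k\Gamma^k\Big\|\le A^{K+1}K!\,\Gamma^K .$$

*The constant $A$ depends only on $C$, $c$ and $j_0$.*

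Applied to (4.4) and (4.5), the lemma produces series $\sum_k\Psi_k\Gamma^k$ and $\sum_k\lambda_k\Gamma^k$, with coefficients analytic in $\mu$. The $k$th Taylor coefficient of $\mathcal E[\Psi^{(j)}]$ is $O(2^{-j}j^k)$, which tends to zero as $j\to\infty$. So the series solves $\mathcal E=0$ order by order. With $V_\mu=F+aD\Psi_0$, this means

$$\mathcal H(b,D\Psi_0)=0,\qquad V_\mu\cdot D\Psi_k=-G_k,\qquad G_k=\mathcal K\Psi_{k-1}+\frac12\sum_{i=1}^{k-1}\langle\Psi_i,\Psi_{k-i}\rangle .\tag{4.6}$$

For $k\ge1$, $\Psi_k$ is homogeneous of degree zero and $\Psi_k\circ S=\Psi_k-\lambda_k$.

*The family of instantons.* At $\nu=\Gamma=0$, every iterate is $O(|y|^3)$, by Lemma 1 and induction. Hence $V_{\mu^\circ}=V+O(|y|^2)$. The Poincaré map of this field from $\varphi=0$ to $\varphi=T$, shifted back by one shell, has the fixed point $y=0$ with derivative $\mathcal M|_Y$.

The implicit function theorem continues this fixed point analytically in $\mu$, and the spectral radius remains below one. Each $V_\mu$ with $\mu$ near $\mu^\circ$ thus has a stable wave. It is a regular instanton, with $\Psi_0$ in the role of $\Psi^\circ$. Below, $T$, $\gamma$ and all integrals refer to this wave.

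Integrating (4.6) over one period gives

$$\lambda_k(\mu)=\int_0^TG_k\,d\tau\qquad(k\ge1).\tag{4.7}$$

Let primes denote $\partial_\mu$. Differentiating the Hamilton–Jacobi equation once and twice gives

$$V_\mu\cdot D\Psi_0'=0,\qquad V_\mu\cdot D\Psi_0''=-\langle\Psi_0',\Psi_0'\rangle .$$

Integrating over a period and using (3.2), we find

$$\lambda_0'=\ln\gamma,\qquad\lambda_0''=\int_0^T\langle\Psi_0',\Psi_0'\rangle\,d\tau>0 .\tag{4.8}$$

The inequality follows from (H2), because $b\cdot D\Psi_0'=1$ forces $D\Psi_0'\ne0$. The exponent $z=\lambda_0'(\mu)/\ln Q$ is therefore an analytic parameter for the family.

*The Legendre transform.* For $j\ge j_0$ and $|\Gamma|\le c_1/j$, (4.5) and Cauchy's inequality in $\Gamma$ give

$$|\lambda^{(j)}-\lambda_0|\le C\big(2^{-j_0}+j_0|\Gamma|/c_1\big).$$

We make the right-hand side as small as we wish by choosing $j_0$ large and requiring $|\Gamma|\le c_2/j$ with $c_2\ll c_1$. By (4.8) and Rouché's theorem, the equation

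$$\partial_\mu\lambda^{(j)}(\mu,\Gamma)=z\ln Q\tag{4.9}$$

then has exactly one root $\mu^{(j)}$ in a fixed small disc about $\mu^\circ$, for complex $z$ near $z^\circ$. The root is analytic in $(z,\Gamma)$ and real for real arguments. Since $\partial_\mu^2\lambda^{(j)}$ stays close to $\lambda_0''(\mu^\circ)$ on that disc, successive roots differ by $O(2^{-j})$.

Lemma 2, with $c=c_2$, thus applies to

$$s^{(j)}(z,\Gamma)=\mu^{(j)}z\ln Q-\lambda^{(j)}(\mu^{(j)},\Gamma).\tag{4.10}$$

We define the $s_k(z)$ as the resulting coefficients. They are those of the formal Legendre transform of $\sum_k\lambda_k\Gamma^k$. At the point $\mu$ where $\lambda_0'(\mu)=z\ln Q$,

$$s_0=\mu z\ln Q-\lambda_0,\qquad s_1=-\lambda_1,\qquad s_2=-\lambda_2+\frac{(\lambda_1')^2}{2\lambda_0''}.\tag{4.11}$$

Since $\mathcal H=0$,

$$\frac12\int_0^T\theta\cdot a\theta\,d\tau=\int_0^T\theta\cdot\dot b\,d\tau=\mu\ln\gamma-\lambda_0 .$$

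Together with (4.7) for $k=1$, this gives (3.4) and completes the proof of part (a).

## V. The effect of fluctuations to all orders

### A. Moments of the amplitude

Take $\mu$ real with $|\nu|\le\rho^{3/2}$, and set $j=j_\Gamma=\lfloor c_2/2\Gamma\rfloor$. Write $\Psi=\Psi^{(j)}$ and $\lambda=\lambda^{(j)}$. By (4.5), for small $\Gamma$ we have $|\mathcal E[\Psi]|\le\omega:=e^{-c_3/\Gamma}$ in the tube, for some $c_3>0$. We shall estimate

$$m_n(\mu)=\mathbb E\big[\,Q^{\,nZ_n\mu/\Gamma};\ \mathcal C_n\big].$$

*Removing the residual.* By (4.4), the tilted drift $F+\Gamma F_1+aD\Psi$ differs from $V$ in the chart by $O(\rho^{3/2}+\Gamma)$, with a constant independent of $\rho$. Let $\widetilde{\mathcal L}$ be the generator with this drift, and put $q=|y|_\varphi^2$. Then (2.3) and (2.4) give

$$\widetilde{\mathcal L}q\le-2\beta q+C\rho^{5/2}+C\Gamma$$

in the tube, again with $C$ independent of $\rho$. For $\rho$ small, and then $\Gamma$ small,

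$$\widetilde{\mathcal L}\varphi\ge\tfrac12\ \text{ in the tube},\qquad\widetilde{\mathcal L}q\le-\tfrac12\beta\rho^2\ \text{ where }\ \tfrac12\rho^2\le q\le\rho^2 .\tag{5.1}$$

Set $\Psi_\pm=\Psi\mp4\omega\varphi$. The identity

$$\mathcal E[\Psi+t\varphi]=\mathcal E[\Psi]+t\,\widetilde{\mathcal L}\varphi+\tfrac12t^2\langle\varphi,\varphi\rangle$$

shows that $\mathcal E[\Psi_+]\le0\le\mathcal E[\Psi_-]$. The inequalities (5.1) also hold for the generators $\mathcal L_\pm$ tilted by $\Psi_\pm$. Let $\mathbb P_\pm$ be the corresponding laws, stopped at $\tau_n$ or on exit from the tube.

Up to this stopping time, Itô's formula identifies

$$\exp\frac1\Gamma\Big[\Psi_\pm(b(\tau))-\Psi_\pm(b(0))-\int_0^\tau\mathcal E[\Psi_\pm]\,d\tau'\Big]$$

with the stochastic exponential of $\Gamma^{-1/2}\sum_m\int\sigma_m\cdot D\Psi_\pm\,dw_m$. The integrand is bounded in $\ell^2$, so Girsanov's theorem applies on each event $\{\tau_n\le t\}$. Letting $t\to\infty$ gives

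$$\mathbb E\big[e^{[\Psi_\pm(b(\tau_n))-\Psi_\pm(b(0))]/\Gamma};\mathcal C_n\big]=\mathbb E_\pm\big[e^{\Gamma^{-1}\int_0^{\tau_n}\mathcal E[\Psi_\pm]\,d\tau};\mathcal C_n\big].\tag{5.2}$$

The right-hand side is at most $1$ for the upper sign, and at least $\mathbb P_-(\mathcal C_n)$ for the lower sign.

On $\mathcal C_n$, both $b(0)$ and $S^{-n}b(\tau_n)$ lie on the section $\varphi=0$ of the tube, where $\Psi-\mu\ln|b|$ is bounded. Hence

$$\Psi_\pm(b(\tau_n))-\Psi_\pm(b(0))=n\,(\mu Z_n\ln Q-\lambda\mp4\omega T)+O(1).\tag{5.3}$$

The fluctuations of both endpoints are contained in the term $O(1)$.

*Survival in the tube.* To bound $\mathbb P_-(\mathcal C_n)$ from below, consider

$$f=e^{\alpha(\varphi-nT)}(1-h),\qquad h=e^{\kappa(q-\rho^2)/\Gamma},\qquad\alpha=e^{-\kappa\rho^2/4\Gamma}.$$

A direct computation, using (5.1), gives

$$e^{-\alpha(\varphi-nT)}\mathcal L_-f\ \ge\ \frac\alpha2(1-h)-\frac{\kappa h}\Gamma\Big[\mathcal L_-q+\frac\kappa2\langle q,q\rangle+\Gamma\alpha\langle\varphi,q\rangle\Big].$$

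We have $\langle q,q\rangle\le C\rho^2$ with $C$ independent of $\rho$. For a small constant $\kappa$, the bracket is therefore negative where $q\ge\rho^2/2$. Elsewhere the bracket is bounded and $h\le\alpha^2$, so the first term dominates when $\Gamma$ is small. Thus $\mathcal L_-f\ge0$ throughout the tube.

Until the stopping time, $f$ is then a submartingale with values in $[0,1]$. It vanishes on the side of the tube. The stopping time is almost surely finite, since $\varphi$ has drift at least $1/2$ and bounded diffusion coefficient. Optional stopping yields

$$\mathbb P_-(\mathcal C_n)\ge f(b(0))\ge\tfrac12e^{-\alpha nT}.\tag{5.4}$$

Combining (5.2)–(5.4), we obtain constants $C\ge1$ and $c_4>0$ such that

$$\Big|\frac\Gamma n\ln m_n(\mu)-\lambda(\mu,\Gamma)\Big|\le\Delta:=C\big(n^{-1}+e^{-c_4/\Gamma}\big).\tag{5.5}$$

This holds uniformly in $n$, in $\mu$ and in the starting point.

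### B. From moments to the Cramér function

Let $\mu$ be the root of (4.9) for $j=j_\Gamma$. Let $\mathbb P_\mu$ be the probability on $\mathcal C_n$ with density $Q^{\,nZ_n\mu/\Gamma}/m_n(\mu)$.

Take $t=\sqrt\Delta$. For $n\ge n_0$ and $\Gamma\le\Gamma_0$, the points $\mu\pm t$ lie in the range where (5.5) holds and $\partial_\mu^2\lambda$ is bounded. Chebyshev's inequality and (4.9) give

$$\mathbb P_\mu\big(\pm(Z_n-z)>\eta\big)\le\frac{m_n(\mu\pm t)}{m_n(\mu)}\,Q^{-nt(\eta\pm z)/\Gamma}\le\exp\Big\{\frac n\Gamma\big[Ct^2-t\eta\ln Q+2\Delta\big]\Big\}.$$

If $\eta\ge(C+3)\sqrt\Delta/\ln Q$, the last expression is at most $e^{-n\Delta/\Gamma}\le1/4$. The window $|Z_n-z|\le\eta$ then has $\mathbb P_\mu$-probability between $1/2$ and $1$.

On this window, $Q^{\,nZ_n\mu/\Gamma}=Q^{\,nz\mu/\Gamma}e^{O(n\eta/\Gamma)}$. Undoing the tilt and using (5.5) and (4.10), we get

$$-\frac\Gamma n\ln\mathbb P\big(\mathcal C_n,\ |Z_n-z|\le\eta\big)=s^{(j_\Gamma)}(z,\Gamma)+O(\eta).$$

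Lemma 2 replaces $s^{(j_\Gamma)}$ by its truncated series. This proves (3.5) with $c=c_4/2$, and completes the proof of the Theorem. ∎

### C. The size of the remainder

The exponentially small term in (5.5) cannot be removed. Take a deterministic pulse, with $\Psi^\circ=0$, and set $\mu=0$. All iterates (4.2) vanish, so $\lambda_k(0)=0$ for every $k$, while $m_n(0)=\mathbb P(\mathcal C_n)$. We claim that, for some $\ell$ independent of $\rho$,

$$\tfrac12\exp\big(-nTe^{-\kappa\rho^2/4\Gamma}\big)\le\mathbb P(\mathcal C_n)\le\big(1-\tfrac14e^{-\ell^2\rho/\Gamma}\big)^n .\tag{5.6}$$

The lower bound is the argument for (5.4) with $\Psi_-=0$.

For the upper bound, use (H2) to choose $\varphi_0\in(0,T)$ and $m$ such that $\sigma_m(b^\circ(\varphi_0))$ has a nonzero $y$-component. Choose $\ell$ so that this component of $\ell\sigma_m$ has norm $4$. Start from any point of the tube with $\varphi=\varphi_0$, and add the drift $\ell\sigma_m$ for a time $\rho$.

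If the path stayed in the tube, $y$ would move by $4\rho+O(\rho^2)$ and $\varphi$ by $O(\rho)$, up to terms that vanish in probability as $\Gamma\to0$. The tube has diameter $2\rho$. So for small $\rho$ and then small $\Gamma$, the modified path exits before reaching $\varphi=T$ with probability at least $1/2$.

The Girsanov density has second moment at most $e^{\ell^2\rho/\Gamma}$. By the Cauchy–Schwarz inequality, the original path exits with probability at least $\frac14e^{-\ell^2\rho/\Gamma}$. The strong Markov property, applied once in each period, gives (5.6).

The rate at which coherence is lost is thus nonzero and exponentially small. Comparing the two sides of (5.6) for two very different widths shows that it depends on $\rho$. No expression independent of the tube can reduce the error in (5.5) below exponential order.

## VI. Comparison with the one-loop theory of the GOY model

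For $K=2$, the Corollary establishes the exponential rate proposed in (1.1) for coherent events near $z_0$, with error $O(\Gamma)$. For models (ii) and (iii), formula (3.4) reads

$$s_1(z)=\int_0^T\sum_mB_m^2\Big(\tfrac14b_m\theta_m-\tfrac12|b|^2W_{mm}\Big)\,d\tau .$$

The sum converges absolutely. The first term agrees with the Itô contribution in [1].

The remaining contributions in [1] are three long-time growth rates that depend on the number of shells. Here a single trace over one period takes their place. Our $W$ is the stabilizing periodic solution of (3.3), and differs from the matrix of that name in [1], which is integrated forward from a singular initial value. We have not attempted a term-by-term identification of the two expressions.

The two-loop coefficient follows from (4.11), with

$$\lambda_2=\int_0^T\big[\mathcal K\Psi_1+\tfrac12\langle\Psi_1,\Psi_1\rangle\big]\,d\tau .$$

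It matters already at the bottom of the curve. Since $\lambda_k(0)=0$ for all $k$, the full series has minimum value zero, reached at

$$z_\star=z_0+\Gamma\,\frac{\lambda_1'(0)}{\ln Q}+O(\Gamma^2).$$

The one-loop truncation has instead the minimum value $-\Gamma\lambda_1'(0)^2/2\lambda_0''(0)+O(\Gamma^2)$. A shift of the typical exponent at order $\Gamma$, as found numerically in [1], therefore spoils the normalization of the one-loop distribution. The term $\Gamma s_2(z_0)$ cancels this defect exactly.

The log-normal core discussed in [1] corresponds to

$$s_0(z)=\frac{(\ln Q)^2}{2\lambda_0''(0)}\,(z-z_0)^2+O\big((z-z_0)^3\big),$$

with $\lambda_0''(0)>0$ given by (4.8).

## VII. Conclusion

For coherent pulses, the instanton calculus is an asymptotic theory with a controlled remainder. It is valid on the infinite lattice and for arbitrarily long cascades at fixed noise. One iteration yields both the instantons and all loop corrections, and these determine the Cramér function up to exponentially small terms.

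The result has several limits. The constants $\delta$ and $\Gamma_0$ are not explicit, so we do not certify the value $\Gamma=0.58$ used in [1]. Far from $z_0$, the Theorem applies wherever the instanton is regular, but regularity there remains to be checked. The algebraic prefactor in (1.1) is not determined. Finally, we have not estimated the weight of trajectories that leave the tube, so for unrestricted probabilities our estimates give only lower bounds.

## Appendix A

We prove Lemma 1. Let $\Phi_\zeta$ be the flow of $V$ in the variables $x$, at complex time $\zeta$. Put $t_1=\beta^{-1}\ln4$. After reducing $\rho_*$, this flow is analytic with bounded derivatives for $x\in\mathcal D_{\rho_*}$ and $\zeta$ in a fixed complex neighbourhood of $[0,t_1]$. We abbreviate $\|g\|_\varrho$ to $\|g\|$.

*The solution on an inner domain.* Let $x\in\mathcal D_{\varrho/2}$ and let $t\ge0$ be real. By (2.3) and (2.4), the deformation along $\Phi_tx$ decays at least like $e^{-\beta t}$. The quantity $\varphi(t)-t$ converges to an analytic function $\varphi_\infty(x)=\varphi+O(\varrho^2)$.

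The points $\Phi_tx$ and $(\varphi_\infty+t,0)$ are at distance at most $C\varrho e^{-\beta t}$. The segment joining them lies in $\mathcal D_{3\varrho/4}$, where $\|Dg\|\le C\|g\|/\varrho$. Define

$$u(x)=\int_0^\infty\big[g(\Phi_tx)-g(\varphi_\infty+t,0)\big]dt-\int_0^{\varphi_\infty}g(t,0)\,dt .\tag{A1}$$

The first integral converges uniformly and is bounded by $C\|g\|$. Since $\varphi_\infty(\Phi_tx)=\varphi_\infty(x)+t$, differentiation along the flow gives $V\cdot Du=-g$. The shift relation in (4.1) follows from the periodicity of $g(t,0)$. Formula (A1) also shows that $u=O(|y|^3)$ when $g=O(|y|^3)$.

Cauchy's inequalities over one period give

$$\|Du\|\le C\|g\|/\varrho,\qquad\|D^2u\|\le C\|g\|/\varrho^2\qquad\text{on }\mathcal D_{\varrho/3}.\tag{A2}$$

For uniqueness, a solution of $V\cdot Du=0$ is constant on the wave. If its gradient is bounded, then $u(x)=\lim_{t\to\infty}u(\Phi_tx)$ equals that constant on $\mathcal D_{\varrho/2}$. By analyticity it does so on all of $\mathcal D_\varrho$.

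*Extension to the whole domain.* For $x\in\mathcal D_\varrho$, follow the flow along the complex time path defined by

$$\zeta(0)=0,\qquad\dot\zeta=1-i\operatorname{Im}\varphi(\Phi_\zeta x).$$

By (2.4),

$$\frac d{dt}\operatorname{Im}\varphi=-\operatorname{Im}\varphi+O(|y|^2),\qquad\frac d{dt}\operatorname{Re}\varphi=1+O(|y|^2),\qquad|\dot y|=O(|y|^2).$$

With (2.3), this gives $\dot R\le-\beta R$. Hence $\Phi_{\zeta(t_1)}x\in\mathcal D_{\varrho/4}$, and

$$d(\Phi_{\zeta(t)}x)\ge d(x)e^{-\beta t}+\varrho(1-e^{-\beta t})\ge C^{-1}\big(d(x)+\varrho t\big)\qquad(0\le t\le t_1).\tag{A3}$$

Keep the path $\zeta$ fixed, and for $x'$ near $x$ put

$$u(x')=u(\Phi_{\zeta(t_1)}x')+\int_0^{t_1}g(\Phi_{\zeta(t)}x')\,\dot\zeta(t)\,dt .\tag{A4}$$

This is analytic in $x'$. The paths attached to nearby base points are uniformly close, and they end in the region where the equation already holds. By Cauchy's theorem they give the same value of $u(x')$. So (A4) extends (A1) analytically to $\mathcal D_\varrho$, where the equation and the shift relation persist.

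The definition of the norm and Cauchy's inequality give

$$\|Dg\|\le\|g\|\,\varrho^{-1/2}d^{-1/2},\qquad\|D^2g\|\le C\|g\|\,\varrho^{-1/2}d^{-3/2}.$$

Differentiate (A4) once and twice, and use (A2) and (A3). With $d=d(x)\le\varrho$,

$$\|Du\|\le C\|g\|\Big[\varrho^{-1}+\varrho^{-1/2}\!\int_0^{t_1}\!(d+\varrho t)^{-1/2}dt\Big]\le C\|g\|\,\varrho^{-1},$$

$$\|D^2u\|\le C\|g\|\Big[\varrho^{-2}+\varrho^{-1/2}\!\int_0^{t_1}\!(d+\varrho t)^{-3/2}dt\Big]\le C\|g\|\,\varrho^{-3/2}d^{-1/2}.$$

These two bounds are the estimate in (4.1). ∎

## Appendix B

We prove Lemma 2. Put $g_{j_0}=f_{j_0}$ and $g_j=f_j-f_{j-1}$ for $j>j_0$. By Cauchy's inequality, the $k$th Taylor coefficient of $g_j$ is bounded by $C'2^{-j}(j/c)^k$, where $C'=2^{j_0}C$. There is an absolute constant $C''$ such that

$$\sum_{j\ge1}2^{-j}j^k\le C''^{\,k+1}k! .\tag{B1}$$

The coefficients of $f_j$ therefore converge, with the stated bound.

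If $j\le j_\Gamma$, then $j\Gamma/c\le1/2$. The terms of $g_j$ of order $K$ and higher sum to at most $2C'2^{-j}(j\Gamma/c)^K$.

If $j>j_\Gamma$, then $2j\Gamma/c>1$. The terms of $g_j$ of order below $K$ sum to at most

$$C'2^{-j}\sum_{k<K}2^{-k}(2j\Gamma/c)^k\le2C'2^{-j}(2j\Gamma/c)^K .$$

The difference $f_{j_\Gamma}-\sum_{k<K}a_k\Gamma^k$ consists exactly of the first group of terms minus the second. Summing over $j$ with (B1) finishes the proof. ∎

## Appendix C

We show that $F=N/|b|$ has a stable wave for $Q=2$, $\epsilon=1/2$. Kim [6] studies the equation $Z'=-Z+N(Z)$ on $\mathbb Z$, whose flow we denote by $\Xi^t$. We use two of his results, both established with interval arithmetic.

**(K1)** There are $t_0>0$ and a nonzero real solution with values in $\ell^1(\mathbb Z)$ such that $Z(t+t_0)=SZ(t)$. This is Theorem 2.1 of [6].

**(K2)** Let $M=S^{-1}D\Xi^{t_0}(Z(0))$ act on bounded complex sequences. Modulo the modes generated by the time-translation and phase symmetries, a power of $M$ is a contraction. This is the estimate for the modulated return map described in Section 1.3 of [6].

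The time-translation modes are $Z'(0)$ and $Z(0)+Z'(0)$, and the phase modes are purely imaginary. Set $\mathcal N=\operatorname{span}(Z(0),Z'(0))$. Taking real parts in (K2) gives

$$\operatorname{dist}_{\ell^\infty}(M^kv,\mathcal N)\to0\qquad\text{for every real }v\in H .\tag{C1}$$

Put $b^\circ=e^tZ(t)$ and $d\tau=|Z|\,dt$. Then $b^\circ$ is a wave of $F$, with $\gamma=e^{t_0}$ and $T=\int_0^{t_0}|Z|\,dt$. The vectors $b^\circ(0)$ and $\dot b^\circ(0)$ span $\mathcal N$.

Near $b^\circ(0)$, the time-$T$ map of $F$ is $b\mapsto e^{t(b)}\Xi^{t(b)}(b)$. Here $t(b)$ is the smooth function defined by $\int_0^{t(b)}|\Xi^t(b)|\,dt=T$. Differentiating gives

$$\mathcal Mv=Mv+(Dt\cdot v)\,[Z(0)+Z'(0)].$$

So $\mathcal M$ and $M$ induce the same operator $\overline M$ on $H/\mathcal N$.

The operator $DN(Z(t))$ is a band matrix whose entries tend to zero at infinity, so it is compact on $H$. By Duhamel's formula, $M$ equals $e^{-t_0}S^{-1}$ plus a compact operator. For $|\xi|\ge1$, the operators $M-\xi$ and $\overline M-\xi$ are therefore Fredholm of index zero.

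A spectral point $\xi$ of $\overline M$ with $|\xi|\ge1$ would thus be an eigenvalue. There would be a vector $v\in H_{\mathbb C}\setminus\mathcal N_{\mathbb C}$ with

$$\operatorname{dist}_{\ell^\infty}(M^kv,\mathcal N_{\mathbb C})=|\xi|^k\operatorname{dist}_{\ell^\infty}(v,\mathcal N_{\mathbb C}).$$

This contradicts (C1), applied to the real and imaginary parts of $v$. The spectrum of $\overline M$ is compact and lies in the open unit disc, so the wave is stable. This proves the Corollary. ∎

## References

[1] I. Daumont, T. Dombre and J.-L. Gilson, *Instanton calculus in shell models of turbulence*, arXiv:chao-dyn/9905017.

[2] T. Dombre and J.-L. Gilson, Physica D **111**, 265 (1998).

[3] J.-L. Gilson and T. Dombre, Phys. Rev. Lett. **79**, 5002 (1997).

[4] A. A. Mailybaev, *Blowup as a driving mechanism of turbulence in shell models*, arXiv:1303.0386.

[5] A. A. Mailybaev, *First-principles perturbative theory of anomalous scaling in a stochastic shell model of turbulence*, arXiv:2608.25167; see also A. A. Mailybaev and S. Thalabard, arXiv:2605.26359.

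[6] T. Kim, *Finite-time blowup in the inviscid GOY and Sabra models*, arXiv:2611.32870.

[7] T. Schorlepp, T. Grafke and R. Grauer, J. Phys. A **54**, 235003 (2021); F. Bouchet and J. Reygner, J. Stat. Phys. **189**, 21 (2022).

[8] L. Lin, H. Yu and X. Zhou, *Quasi-potential calculation and minimum action method for limit cycle*, arXiv:1806.04031.

[9] N. Anantharaman, R. Iturriaga, P. Padilla and H. Sánchez-Morgado, Discrete Contin. Dyn. Syst. B **5**, 513 (2005); E. Guerra and H. Sánchez-Morgado, arXiv:1206.4716.

[10] K. Proesmans and B. Derrida, *Large-deviation theory for a Brownian particle on a ring: a WKB approach*, arXiv:1809.10587.

[11] P. Cvitanović, C. P. Dettmann, R. Mainieri and G. Vattay, J. Stat. Phys. **93**, 981 (1998).

[12] W. H. Fleming, Appl. Math. Optim. **4**, 329 (1978); R. Chetrite and H. Touchette, Ann. Henri Poincaré **16**, 2005 (2015).

[13] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque **95** (1982).

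[14] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[15] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).
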